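\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\elt}{\mathrm{elt}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pl}[1]{\langle #1 \rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf The Slice Operad as an Operad of Functions}\\[0.3cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short proof of the theorem of Baez and Dolan that for any operad
$O$ with a set $S$ of types there is an operad $O^+$, whose types are the
operations of $O$, and whose algebras are the $S$-operads over $O$.  Units,
permutations and composition are functions between the fibers of any operad
over $O$, and we take $O^+$ to be the operad these functions generate.  The
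proof uses no trees, free operads, quotients or monads.  We then recover the
description of the operations of $O^+$ as the `reduction laws' of $O$,
composed by substitution, without having to verify the operad axioms for
substitution.
\end{abstract}

\section{Introduction}

An operad describes a kind of algebraic structure.  But operads are
themselves algebraic structures, so one may ask for an operad that describes
them.  Baez and Dolan \cite{BD} showed that there is one, provided operations
are allowed to have typed inputs and outputs.  More generally, write
$\elt(O)$ for the set of operations of an $S$-operad $O$.  They proved:

\begin{quote}
\it For every set $S$ and every $S$-operad $O$ there is an $\elt(O)$-operad
$O^+$ whose category of algebras is equivalent to the category of
$S$-operads over $O$.
\end{quote}

\noindent This is the result on which their paper is built: iterating the
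`slice operad' $O^+$ gives the opetopes, and these are the shapes of cells in
their weak $n$-categories.  In \cite{BD} it is obtained by combining
Theorem~14 with Proposition~13 (we use the numbering of the arXiv version),
and it is stated in one piece as Theorem~3 of \cite{BD2}.

The known proofs mostly begin with syntax.  Baez and Dolan first build an
operad for $S$-operads out of labelled trees, using a free operad to define
its composition.  They then pull this operad back to the elements of one of
its algebras and pass to a suboperad.  Berger and Moerdijk
\cite[1.5.6]{BM} and Guti\'errez and Vogt \cite{GV} describe the first step
directly, by substituting trees into the nodes of other trees.  On this route
one must check that substitution satisfies the operad axioms, that it acts on
every operad, and that every action arises in this way.  Leinster \cite{L}
and Kock, Joyal, Batanin and Mascari \cite{KJBM} give versions for cartesian
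and polynomial monads, which rest on a construction of free monoids in a
suitable monoidal category.

The shortest earlier argument we know, and the closest to ours, is by
generators and relations.  In each operad axiom, every variable occurs exactly
once on each side.  Equations of this sort can be imposed in a free operad
\cite{G,SZ}, and the quotient has the desired algebras.  Dehling and Vallette
\cite[\S1.2]{DV} do this for untyped non-unital linear operads, and Kaufmann
and Monaco \cite{KM} give presentations of related `plus constructions'.  Here
the trees have moved into the prerequisites: one needs free typed operads,
quotients by congruences, and their universal properties.

We keep the observation about the axioms and dispense with these
prerequisites.  The operations we want already exist as functions, in every
operad over $O$ at once.  So we let them generate a suboperad of a product of
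endomorphism operads.  It is an operad because functions form one.  It acts on
each operad over $O$ by projection.  And it satisfies the required relations
because each factor does.

The device is an old one.  Birkhoff \cite{Bi} constructed free algebras as
subalgebras of products, and Lawvere \cite{La} recovered algebraic theories
from operations on their models.  Operads of natural operations appear in the
work of McClure and Smith \cite{MS}, Fresse \cite[\S3.4]{F}, and
Drummond-Cole, Hirsh and Lejay \cite{DHL}.  The last of these papers shows
that for operads of sets, taking {\it all} natural operations on the algebras
does not recover the operad, which is why we take only those that the
structure maps generate.  What we add is the use of this device to prove the
slice theorem.

In Section \ref{operads} we recall the definitions and write the operad
axioms as equations between functions.  In Section \ref{construction} we prove
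the theorem.  In Section \ref{laws}, which is not needed for that proof, we
compute the operations of $O^+$ and find the ones described by Baez and Dolan.
In the Conclusions we take stock of what has been used.  None of the results
cited above enters the proofs.

\section{Operads} \label{operads}

We first fix notation for operads and their algebras, and then look at
operads over $O$ one fiber at a time.

\subsection{Typed operads}

Let $S$ be a set of {\it types}.  An {\it $S$-operad} $P$ has a set of
operations $P(x_1,\dots,x_k;y)$ for each {\it profile} $(x_1,\dots,x_k;y)$ of
types, $k \ge 0$.  We take these sets to be disjoint, with union $\elt(P)$.
There are units $1_x \in P(x;x)$.  For $p \in P(x_1,\dots,x_k;y)$ and a
permutation $\sigma \in \Sigma_k$ there is an operation
$p\sigma \in P(x_{\sigma(1)},\dots,x_{\sigma(k)};y)$.  For operations $q_i$
with output types $x_i$ there is a composite $p\cdot(q_1,\dots,q_k)$, with
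output type $y$ and with the inputs of the $q_i$, in order, as its inputs.
The axioms are:
\begin{align*}
(p\cdot(q_1,\dots,q_k))\cdot(\vec r_1,\dots,\vec r_k)
   &= p\cdot(q_1\cdot\vec r_1,\dots,q_k\cdot\vec r_k), \tag{a}\\
1_y\cdot(p) = p &= p\cdot(1_{x_1},\dots,1_{x_k}), \tag{b}\\
pe = p, \qquad (p\sigma)\tau &= p(\sigma\tau), \tag{c}\\
(p\sigma)\cdot(q_{\sigma(1)},\dots,q_{\sigma(k)})
   &= (p\cdot(q_1,\dots,q_k))\,\hat\sigma, \tag{d}\\
p\cdot(q_1\tau_1,\dots,q_k\tau_k)
   &= (p\cdot(q_1,\dots,q_k))(\tau_1\oplus\cdots\oplus\tau_k). \tag{e}
\end{align*}
Here $\vec r_i$ is a list of operations, $e$ is an identity permutation,
$\hat\sigma$ permutes the blocks of inputs of the $q_i$ according to $\sigma$,
and $\oplus$ is the block sum.  A {\it homomorphism} of $S$-operads preserves
profiles, units, permutations and composites.

This is the usual definition \cite[1.1]{BM}.  It is the componentwise form of
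the definition in \cite{BD}, where an operad is a monoid for the substitution
product of signatures.  Indeed, (c) makes $P$ a signature, (d) and (e) say
that composition respects the identifications defining the substitution
product of $P$ with itself, and (a) and (b) are the monoid laws.

A family of sets $A = (A_x)_{x \in S}$ has an {\it endomorphism operad}
$\End(A)$.  Its operations of profile $(x_1,\dots,x_k;y)$ are the functions
$A_{x_1}\times\cdots\times A_{x_k} \to A_y$.  Units and composites are the
usual ones, which we write as $\id$ and $\circ$, and
\[ (u\sigma)(a_{\sigma(1)},\dots,a_{\sigma(k)}) = u(a_1,\dots,a_k). \]
A {\it $P$-algebra} is a family $A$ with a homomorphism $P \to \End(A)$.  A
morphism of algebras is a family of functions commuting with the action of
every operation.

Products of $S$-operads are formed profile by profile.  Intersections of
suboperads are suboperads, so any set of operations {\it generates} a smallest
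suboperad containing it.

\subsection{Operads over an operad}

From now on we fix an $S$-operad $O$ and put $E = \elt(O)$.  An {\it operad
over $O$} is an $S$-operad $P$ with a homomorphism $\pi \colon P \to O$, and
morphisms between these are homomorphisms commuting with $\pi$.  The fibers
$P_f = \pi^{-1}(f)$ form a family of sets indexed by $E$.  We write $\End(P)$
for the endomorphism operad of this family; it is an $E$-operad.  The units,
permutations and composition of $P$ restrict to {\it structure maps}
\begin{equation} \label{structure}
\begin{aligned}
\eta_x &\in \End(P)(\;;1_x), \\
\rho_{f,\sigma} &\in \End(P)(f;f\sigma), \\
\gamma_{f,g_1,\dots,g_k} &\in
        \End(P)(f,g_1,\dots,g_k;\,f\cdot(g_1,\dots,g_k)).
\end{aligned}
\end{equation}
Suppressing the subscripts that come from $O$, axioms (a)--(e) read:
\begin{equation} \label{axioms}
\begin{gathered}
\gamma\circ(\gamma,\id,\dots,\id)
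     = (\gamma\circ(\id,\gamma,\dots,\gamma))\,\theta, \\
\gamma\circ(\eta,\id) = \id = \gamma\circ(\id,\eta,\dots,\eta), \\
\rho_e = \id, \qquad \rho_\tau\circ\rho_\sigma = \rho_{\sigma\tau}, \\
\gamma\circ(\rho_\sigma,\id,\dots,\id)
     = (\rho_{\hat\sigma}\circ\gamma)(e\oplus\sigma), \\
\gamma\circ(\id,\rho_{\tau_1},\dots,\rho_{\tau_k})
     = \rho_{\tau_1\oplus\cdots\oplus\tau_k}\circ\gamma .
\end{gathered}
\end{equation}
Here $\theta$ is the shuffle relating the argument lists
$(p,q_1,\vec r_1,\dots,q_k,\vec r_k)$ and
$(p,q_1,\dots,q_k,\vec r_1,\dots,\vec r_k)$, and $e \oplus \sigma$ fixes the
first argument.  There is one equation for each choice of the permutations and
of the fibers in which the variables lie.  This choice determines the
suppressed subscripts, and the two sides have the same profile because $O$
satisfies (a)--(e).

Since no axiom repeats or discards a variable, the equations (\ref{axioms})
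involve only identities, composites and permutations.  So they make sense in
any $E$-operad with chosen operations of the profiles (\ref{structure}), and
they are preserved by homomorphisms.

\begin{lem} \label{fibers}
To give an operad over $O$ is to give a family $A = (A_f)_{f\in E}$ together
with operations $\eta,\rho,\gamma$ of $\End(A)$, of the profiles
{\rm(\ref{structure})}, satisfying {\rm(\ref{axioms})}.  The morphisms are the
families of functions commuting with these operations.
\end{lem}

Proof - We have seen how to pass from an operad over $O$ to such data.
Conversely, let $P(x_1,\dots,x_k;y)$ be the disjoint union of the $A_f$ for
$f \in O(x_1,\dots,x_k;y)$.  The maps $\eta,\rho,\gamma$ assemble into units,
permutations and composition on $P$, and their profiles say that the
projection to $O$ preserves these.  Evaluating (\ref{axioms}) on arguments
gives (a)--(e).  Finally, a map commuting with the projections to $O$ is a
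family of maps between fibers, and it is a homomorphism just when it commutes
with $\eta,\rho,\gamma$.  \qed

\section{The Slice Operad}

We now construct $O^+$ and identify its algebras.  Afterwards we determine its
operations.

\subsection{The operad for operads over $O$} \label{construction}

Each structure map is defined in every operad $P$ over $O$, with a profile
that does not depend on $P$.  It is therefore a single operation of the
product of all the $\End(P)$.

\begin{defn} \label{slice}
The {\rm slice operad} $O^+$ is the suboperad of $\prod_P \End(P)$ generated
by the structure maps $\eta,\rho,\gamma$, where $P$ ranges over the operads
over $O$.
\end{defn}

\noindent The product is large, but $O^+$ is small, since it has a small set
of generators.  We return to this point after the proof.

\begin{thm} \label{main}
For any $S$-operad $O$, the category of algebras of the $\elt(O)$-operad $O^+$
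is equivalent to the category of $S$-operads over $O$.
\end{thm}

Proof - If $P$ is an operad over $O$, the projection $O^+ \to \End(P)$ makes
its fibers into an $O^+$-algebra, on which the generators act as the structure
maps of $P$.

Conversely, let $\alpha \colon O^+ \to \End(A)$ be an algebra.  The equations
(\ref{axioms}) hold in every factor of the product, so they hold in $O^+$, so
they hold for $\alpha(\eta),\alpha(\rho),\alpha(\gamma)$.  By Lemma
\ref{fibers}, these maps make $A$ an operad over $O$.

Starting from $P$, we get back its own structure maps.  Starting from
$\alpha$, we get back a homomorphism $O^+ \to \End(A)$ that agrees with
$\alpha$ on the generators, and hence equals $\alpha$.

Lastly, given a family of functions between two $O^+$-algebras, the operations
with which it commutes form a suboperad of $O^+$.  So it is a morphism of
algebras if and only if it commutes with the generators, that is, if and only
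if it is a morphism of operads over $O$.  \qed

To form the product in Definition \ref{slice} one may work in a larger
universe, but this can be avoided.  Restrict the product to a set of
representatives for the operads over $O$ with at most
$\kappa = \max(\aleph_0,|E|)$ operations.  In an arbitrary $P$, finitely many
operations generate a suboperad of at most this size.  Hence two expressions
in the generators that agree in the restricted product agree on every list of
arguments from $P$.  So there is still a homomorphism $O^+ \to \End(P)$ taking
the generators to the structure maps of $P$, and the proof is unchanged.

Theorem~14 of \cite{BD} is now a special case:

\begin{cor}
For any set $S$ there is an operad, whose types are the profiles over $S$,
whose category of algebras is equivalent to the category of $S$-operads.
\end{cor}

Proof - Take $O$ to be the terminal $S$-operad, which has one operation of
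each profile.  \qed

\begin{ex} Monoids.
{\rm Let $I$ be the operad with one type and no operations but the unit.  An
operad over $I$ is a monoid, with $\eta$ its unit, $\gamma$ its product and
$\rho$ the identity.  Thus the $m$-ary operations of $I^+$ are the functions
$(p_1,\dots,p_m) \mapsto p_{\sigma(1)}\cdots p_{\sigma(m)}$, defined on all
monoids at once.  There are $m!$ of them, as one sees by evaluating on $m$
distinct letters in a monoid of words.}
\end{ex}

\subsection{Reduction laws} \label{laws}

Baez and Dolan describe the operations of $O^+$ as the reduction laws of $O$:
the equations saying that a composite of operations, with its inputs permuted,
is a certain operation.  We now derive this description.  As in the example,
we tell operations apart by letting them act on words, a familiar method for
proving that normal forms are unique \cite{W}.

Fix $f_1,\dots,f_m \in E$ and a profile $(x_1,\dots,x_n;y)$.  Take function
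symbols $F_1,\dots,F_m$ with the profiles of $f_1,\dots,f_m$, and variables
$v_1,\dots,v_n$ of types $x_1,\dots,x_n$.  A {\it tree} is a well-typed term
of type $y$ in which each of these symbols and variables occurs exactly once.
For instance, $F_2(v_3,F_1(v_1,v_2))$ is a tree if the types match, and so is
$v_1$ when $m = 0$, $n = 1$ and $x_1 = y$.  A tree is thus a planar tree with
numbered nodes and numbered leaves.  In the language of \cite[\S3.3]{BD}, it
is a combed $O$-tree with an ordering of its nodes.

Given operations $p_i$ of an $S$-operad, with the same profiles as the $f_i$,
define recursively
\[ \pl{v_j} = 1_{x_j}, \qquad
   \pl{F_i(t_1,\dots,t_k)} = p_i\cdot(\pl{t_1},\dots,\pl{t_k}). \]
If the variables of a tree $t$ are $v_{\lambda(1)},\dots,v_{\lambda(n)}$ from
left to right, its {\it value} is
\[ t(p_1,\dots,p_m) = \pl{t}\,\lambda^{-1}, \]
an operation of profile $(x_1,\dots,x_n;y)$.  In an endomorphism operad, this
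is the function defined by the term $t$ in the ordinary way.

\begin{defn}
A {\rm reduction law} of $O$ with profile $(f_1,\dots,f_m;f)$ is a tree $t$
such that $t(f_1,\dots,f_m) = f$.
\end{defn}

Such a law gives a function $P_{f_1}\times\cdots\times P_{f_m} \to P_f$ for
every operad $P$ over $O$, namely evaluation of $t$.  Call this family of
functions $[t]$.  It is built from $\eta$, $\gamma$ and $\rho$, using each
argument once, so it belongs to $O^+$.

\begin{thm} \label{trees}
The map $t \mapsto [t]$ is a bijection from the reduction laws of $O$ to the
operations of $O^+$, preserving profiles.  Under this bijection, units are the
trees $F_1(v_1,\dots,v_n)$, permutations renumber the nodes, and composition
substitutes trees into nodes.
\end{thm}

Proof - Let $N \subseteq O^+$ be the set of operations of the form $[t]$.  By
(b), $[F_1(v_1,\dots,v_n)]$ is a unit, and renumbering the nodes of $t$
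permutes the arguments of $[t]$.  So $N$ contains the units and is closed under
permutations.  Since the leaves of a tree may be numbered in any way, an
operation of $O^+$ lies in $N$ as soon as it is given by a formula
$\pl{t}\nu$, with $t$ a tree and $\nu$ any fixed permutation.

{\it Surjectivity.}  We first show that applying a generator to elements of
$N$ gives an element of $N$.  We have $\eta = [v_1]$, and the case of $\rho$
follows from (c).  For $\gamma$, axioms (c)--(e) give
\[ (\pl{t}\lambda^{-1})\cdot(\pl{s_1}\nu_1,\dots,\pl{s_n}\nu_n)
 = \bigl(\pl{t}\cdot(\pl{s_{\lambda(1)}},\dots,\pl{s_{\lambda(n)}})\bigr)\nu \]
for a permutation $\nu$ depending only on the trees.  The composite in
brackets is $\pl{w}$, where $w$ is obtained from $t$ by putting $s_j$ in place
of $v_j$, after renumbering to keep symbols and variables distinct.  This
follows by induction on $t$, using (b) at a variable and (a) at a node.

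Now consider the $u \in O^+$ such that $u\circ(u_1,\dots,u_k) \in N$ whenever
the $u_i$ lie in $N$.  They form a suboperad, since $N$ is closed under
permutations, and we have just shown that it contains the generators.  So it is
all of $O^+$.  Taking the $u_i$ to be units gives $N = O^+$.

{\it Injectivity.}  Let $W$ be the set of finite strings in the symbols
$F_1,F_2,\dots$, $v_1,v_2,\dots$, parentheses and commas.  Regard it as a
constant family indexed by $S$, and let $P = O\times\End(W)$, an operad over
$O$ by projection.  Let $\phi_i$ be the operation of $\End(W)$, with the
profile of $f_i$, that sends strings $w_1,\dots,w_k$ to the string
$F_i(w_1,\dots,w_k)$.  Then $(f_i,\phi_i) \in P_{f_i}$, and $[t]$ sends these
elements to $(f,\,t(\phi_1,\dots,\phi_m))$.  Applied to $(v_1,\dots,v_n)$, the
second component returns the string $t$ itself.  Hence $[t]$ determines $t$.

{\it Composition.}  We now know that $[t]\circ([s_1],\dots,[s_m]) = [w]$ for a
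unique $w$, and the same test computes $w$.  It evaluates the term $t$ on
$(v_1,\dots,v_n)$, interpreting $F_i$ as the function that inserts its
arguments for the variables of $s_i$, where the nodes of $s_1,\dots,s_m$ have
been numbered consecutively.  This is substitution of $s_i$ into the $i$th
node of $t$.  \qed

Thus the types of $O^+$ are the operations of $O$, its operations are the
reduction laws of $O$, and its own reduction laws record how laws of $O$
combine by substitution.  These are the three properties listed in
\cite[\S3]{BD}.  In particular, iterating Definition \ref{slice} from $I$
yields the same opetopes.

\section{Conclusions}

The proof of Theorem \ref{main} uses only that functions form an operad, that
products and intersections of operads are operads, and that the axioms can be
written in the form (\ref{axioms}).  The argument by generators and relations
also needs endomorphism operads and the equations (\ref{axioms}).  It then
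constructs a free operad and a quotient in order to force those equations,
whereas in Definition \ref{slice} they hold from the start.

The combinatorial description also becomes easier when it is proved second.
When $O^+$ is defined by trees, the operad axioms for substitution have to be
established before the theorem can be proved.  When it is defined by a
presentation, one must show that the relations identify no two trees, which
Dehling and Vallette \cite[\S1.2]{DV} do by appealing to the known descriptions
of free operads and of the operad for nonsymmetric operads.  In Theorem
\ref{trees} the operad axioms for substitution are inherited from functions,
and a single operad of functions on strings tells all the trees apart.

\begin{thebibliography}{99}

\bibitem{BD} J.\ Baez and J.\ Dolan, Higher-dimensional algebra III:
$n$-categories and the algebra of opetopes, {\sl Adv.\ Math.} {\bf 135}
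(1998), 145--206; arXiv:q-alg/9702014.

\bibitem{BD2} J.\ Baez and J.\ Dolan, Categorification, arXiv:math/9802029.

\bibitem{BM} C.\ Berger and I.\ Moerdijk, Resolution of coloured operads and
rectification of homotopy algebras, {\sl Contemp.\ Math.} {\bf 431} (2007),
31--58; arXiv:math/0512576.

\bibitem{Bi} G.\ Birkhoff, On the structure of abstract algebras, {\sl Proc.\
Cambridge Philos.\ Soc.} {\bf 31} (1935), 433--454.

\bibitem{DV} M.\ Dehling and B.\ Vallette, Symmetric homotopy theory for
operads, arXiv:1503.02701.

\bibitem{DHL} G.\ C.\ Drummond-Cole, J.\ Hirsh and D.\ Lejay, Endomorphism
operads of functors, arXiv:1906.09006.

\bibitem{F} B.\ Fresse, {\sl Modules over Operads and Functors}, Lecture Notes
in Mathematics 1967, Springer, 2009.

\bibitem{G} M.\ R.\ Gould, Coherence for categorified operadic theories,
arXiv:1002.0879.

\bibitem{GV} J.\ J.\ Guti\'errez and R.\ M.\ Vogt, A model structure for
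coloured operads in symmetric spectra, arXiv:1006.2316.

\bibitem{KM} R.\ M.\ Kaufmann and M.\ Monaco, Plus constructions, plethysm,
and unique factorization categories with applications to graphs and
operad-like theories, arXiv:2209.06121.

\bibitem{KJBM} J.\ Kock, A.\ Joyal, M.\ Batanin and J.-F.\ Mascari, Polynomial
functors and opetopes, {\sl Adv.\ Math.} {\bf 224} (2010), 2690--2737.

\bibitem{La} F.\ W.\ Lawvere, {\sl Functorial Semantics of Algebraic
Theories}, thesis, Columbia University, 1963; {\sl Repr.\ Theory Appl.\
Categ.} {\bf 5} (2004).

\bibitem{L} T.\ Leinster, Operads in higher-dimensional category theory, {\sl
Theory Appl.\ Categ.} {\bf 12} (2004), 73--194.

\bibitem{MS} J.\ E.\ McClure and J.\ H.\ Smith, Multivariable cochain
operations and little $n$-cubes, {\sl J.\ Amer.\ Math.\ Soc.} {\bf 16} (2003),
681--704.

\bibitem{SZ} S.\ Szawiel and M.\ Zawadowski, Theories of analytic monads,
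arXiv:1204.2703.

\bibitem{W} B.\ L.\ van der Waerden, Free products of groups, {\sl Amer.\ J.\
Math.} {\bf 70} (1948), 527--528.

\end{thebibliography}

\end{document}
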